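\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Val}{\operatorname{Val}}

\title{On the Computation of Optimal Obviously Strategy-Proof Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give an algorithm that takes a designer's objective and returns an optimal obviously strategy-proof mechanism. It runs in time polynomial in the size of the payoff table in matching and voting problems, and in auctions with a fixed number of items and generic valuations. These include settings in which finding an optimal deterministic strategy-proof mechanism is \textsf{NP}-hard.
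\end{abstract}

\section{Introduction}

The revelation principle turns mechanism design into optimization. A designer who wants truthful reporting to be a dominant strategy writes down one inequality for each possible lie, and maximizes her objective subject to those inequalities. But people often fail to play a dominant strategy, and how often they fail depends on the extensive form \citep{KHL87}. This motivates \textit{obvious strategy-proofness} \citep{Li17}: whenever an agent moves, the worst that can follow from telling the truth must be at least as good as the best that can follow from a lie.

No comparable method has been available for optimizing over obviously strategy-proof (OSP) mechanisms. The known revelation principles restrict attention to games of perfect information, but leave the designer to choose the game tree \citep{AG18,BG17,Mac20,PT23}. \citet{GL21} asked whether simplicity for the agents is paid for in complexity for the designer. They proved that one can decide in polynomial time whether a \textit{given} choice rule, presented as a table, has an OSP mechanism. Their algorithm needs the whole rule in advance, since whether a question is obvious depends on every decision that might follow it. A designer, however, usually starts with an objective, and the rule that she would like best often fails the test \citep{AG18,Tro19}.

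Can she find the best mechanism among those that pass? Much of the literature bounds the worst-case loss from requiring OSP in particular settings \citep{FMPV23,Ron24,RS25,Zha26}. We consider the exact problem. The input is a table that gives the designer's payoff from each outcome at each type profile. Such a table can express any prior, correlated or not, any objective such as welfare or revenue, and any constraint on which outcomes are permitted at which profiles. The task is to choose the rule and the game tree together.

Our main theorem solves this problem in every finite environment, in time polynomial in the number of type profiles and in $\prod_i K_i$. Here $K_i$ is the number of truthful deterministic rules for agent $i$ \textit{considered alone}. The running time is polynomial in the table size for matching with unrestricted strict preferences and for voting with single-peaked preferences. With unrestricted strict preferences it is almost linear. A further argument handles real-valued payments, and gives a polynomial-time algorithm for the revenue-optimal OSP auction with a fixed number of items and any number of correlated bidders whose valuations are generic.

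We also show that the random choice rules that have OSP mechanisms are exactly the projections of the solutions to an explicit linear system, whose size obeys the same bound. So on the matching and voting domains above, OSP design with linear side constraints, such as fairness or a worst-case guarantee, is a linear program of polynomial size.

Both results rest on a recursive characterization of OSP mechanisms. For each agent we record two menus: the outcomes that are still on offer, and the outcomes that he might have had by answering an earlier question differently. These menus summarize all the incentive constraints that the past places on the future. The key observation is that they also summarize what the agent has revealed. Apart from ties, the types consistent with his answers are exactly those that prefer the first menu to the second. Hence there is no need to search over arbitrary subsets of types, and dynamic programming runs over few states.

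Obviousness can thus make the designer's problem \textit{easier}. Finding the optimal deterministic strategy-proof auction is \textsf{NP}-hard with one item and three correlated bidders \citep{PP11}. We show that the same holds for assigning objects to three agents, and that the lotteries over deterministic strategy-proof assignment rules have no linear description of polynomial size. The last statement needs no complexity assumption.\footnote{If truthfulness is required only in expectation over the mechanism's lotteries, the design problem is a linear program \citep{CS02,DFK11}. An OSP mechanism provides incentives for every realization of its lotteries, so the counterpart of a random OSP rule is a lottery over deterministic strategy-proof rules.} Some restriction on preferences is needed for our positive results, since OSP design is \textsf{NP}-hard when $K_i$ may be exponentially large.

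Several of our tools have precedents. Describing an OSP game by what an agent can still obtain and what he has passed up is central to the personal-clock auctions of \citet{Li17} and the millipede games of \citet{PT23}, which characterize OSP on particular domains. Related menu-based formats appear in \citet{MZ22} and \citet{BH20}. Using promises as state variables is standard in dynamic incentive problems \citep{APS90}, and the passage from a dynamic program to a linear program is due to \citet{MRC90}. Our contribution is a state space that is exact on every domain and provably small, together with a bound on the payments that need to be considered.\footnote{\citet{Zha26} cites a recent paper entitled ``Clock auctions: Allocation-based characterization, computational complexity, and economic efficiency,'' which we have not been able to consult. We claim no priority for the special case of clock auctions.}

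A table grows exponentially with the number of agents, so we also consider objectives described by Boolean circuits. With circuits, \citet{GL21} found that checking a given rule is co-\textsf{NP}-complete under both incentive criteria. For the design problem the two criteria come apart, again in favor of obviousness. OSP design is \textsf{PSPACE}-complete, whereas strategy-proof design is \textsf{NEXPTIME}-complete.

\section{Model and primitives}

There are $n$ agents. Agent $i$ has a finite type set $T_i$ with $|T_i|\geq 2$, a finite set $X_i$ of \textbf{personal outcomes}, and a utility function $u_i:T_i\times X_i\to\bQ$. Distinct types may have the same preferences. The feasible outcomes form a non-empty set $X\subseteq\prod_i X_i$. In a matching problem, $X_i$ is the set of objects. In a voting problem, every $X_i$ is the set of candidates and $X$ is the diagonal. Preferences are \textbf{strict} if no type is indifferent between two personal outcomes.

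Let $T=\prod_i T_i$. A \textbf{rectangle} is a set $S=\prod_i S_i$ with $\emptyset\neq S_i\subseteq T_i$. A \textbf{choice rule} on $S$ is a function $c:S\to X$, with components $c_i$. The rectangle is $T$ unless stated otherwise.

\begin{definition}
  A choice rule $c$ is \textbf{strategy-proof} (SP) if $u_i(t_i,c_i(t))\geq u_i(t_i,c_i(t_i',t_{-i}))$ for all $i$, $t$, and $t_i'$.
\end{definition}

\subsection{Extensive-form mechanisms}

A \textbf{mechanism} on a rectangle $S$ is a finite rooted tree whose vertices are labeled by rectangles. The root has label $S$ and the leaves have singleton labels. At every other vertex, and at the root if it is not a leaf, one agent $i$ moves. The $i$th factor of the label is partitioned into two or more cells, and there is one child for each cell, with the other factors unchanged. A profile lies \textbf{under} a vertex if it belongs to the label. Two profiles \textbf{split at} a vertex if they lie under different children of that vertex.

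\subsection{Obvious strategy-proofness}

\begin{definition}\label{def:osp}
  A mechanism is \textbf{obviously strategy-proof} for $c$ if, whenever $t$ and $t'$ split at a vertex where $i$ moves,
  \begin{equation}\label{eq:osp}
    u_i(t_i,c_i(t))\geq u_i(t_i,c_i(t')).
  \end{equation}
  A rule that has such a mechanism is \textbf{OSP-implementable}.
\end{definition}

With finite type sets, a rule is implementable in obviously dominant strategies by some extensive-form game if and only if it is OSP-implementable in this sense \citep{AG18,BG17,Mac20}. This is the formulation used by \citet{GL21}, except that we continue asking questions until the profile is known. That makes no difference, because \eqref{eq:osp} holds trivially once $c$ is constant. Every OSP-implementable rule is SP.

We use two standard facts. First, an OSP mechanism can be made binary, by splitting off the cells of each partition one at a time. Second, the restriction of an OSP-implementable rule to a smaller rectangle is OSP-implementable: intersect all labels with that rectangle, delete empty vertices, and contract vertices with one child. Neither operation changes which agent moves where two profiles split.

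A \textbf{random choice rule} $\pi$ specifies a probability $\pi(t,x)$ for each outcome $x$ at each profile $t$. It is OSP-implementable if $\pi(t,x)=\Pr[c(t)=x]$ for some lottery over OSP-implementable rules $c$.\footnote{The lottery can be drawn and announced before play. Chance moves during play add nothing, because obvious dominance takes best and worst cases over chance moves too, so it survives fixing their realizations.}

\subsection{The designer's problem}

An \textbf{objective} is a table $w:T\times X\to\bQ\cup\{-\infty\}$. The \textbf{value} of a rule $c$ on $S$ is $\sum_{t\in S}w(t,c(t))$. A prior is expressed by weighting the entries, and a constraint such as individual rationality or stability is expressed by entries equal to $-\infty$. The \textbf{OSP design problem} is to find an OSP-implementable rule of maximum value together with a mechanism for it, or to report that the maximum is $-\infty$. The \textbf{SP design problem} asks for an SP rule of maximum value.

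\begin{definition}
  A \textbf{screening rule} for agent $i$ is a function $g:T_i\to X_i$ such that $u_i(s,g(s))\geq u_i(s,g(s'))$ for all $s,s'\in T_i$. Let $K_i$ be the number of screening rules, and let
  \[
    \kappa=\prod_i K_i|T_i|.
  \]
\end{definition}

Constant functions are screening rules, so $|X_i|\leq K_i$, and the table $w$ has at most $\kappa$ entries. Throughout, polynomial running times may also depend polynomially on the bit length of the numbers in the input.

\section{A recursive characterization of OSP-implementable choice rules}\label{sec:char}

In this section we define a set of states and moves that depends only on the preferences and the feasible set. We prove that it is small, and that it generates exactly the OSP-implementable rules.

Fix an agent $i$. For $s\in T_i$ and $B\subseteq X_i$, write $u_i(s,B)=\max_{x\in B}u_i(s,x)$, with $u_i(s,\emptyset)=-\infty$. The maximizers are the \textbf{favorites} of $s$ in $B$. Let
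\[
  \cl{B}=\{x\in X_i \mid u_i(s,x)\leq u_i(s,B)\text{ for all }s\in T_i\},
\]
and write $\cl{x}$ for $\cl{\{x\}}$. A set of the form $\cl{B}$ is a \textbf{menu}. Both $\emptyset$ and $X_i$ are menus. We have $B\subseteq\cl{B}$ and $u_i(\cdot,\cl{B})=u_i(\cdot,B)$, and any menu containing $B$ contains $\cl{B}$. A menu $Y$ is determined by the function $u_i(\cdot,Y)$. The join $Y\vee Z=\cl{Y\cup Z}$ corresponds to the pointwise maximum of these functions.

\begin{lemma}\label{lem:menus}
  Agent $i$ has at most $K_i$ non-empty menus, and they can be listed in time polynomial in $K_i|T_i|$. If $d$ types have more than one favorite in some non-empty menu, then $2^d\leq K_i$.
\end{lemma}

\begin{proof}
  Giving each type one of its favorites in a non-empty menu $Y$ defines a screening rule. That rule determines $u_i(\cdot,Y)$ and hence $Y$. Also, there are at least $2^d$ ways to choose the favorites. This proves both bounds. Every menu is reached from $\emptyset$ by steps $Y\mapsto Y\vee\cl{x}$, so breadth-first search lists them.
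\end{proof}

We describe the agent's situation by a triple $(S_i,Y,Z)$. Here $S_i$ is the set of types consistent with his answers, $Y$ is the menu still on offer, and $Z$ is the menu that he has forgone. In an ascending auction, for instance, $Y$ is generated by losing and by winning at the current price, and $Z$ is generated by losing once the bidder has declined to quit. A rule $c$ on a rectangle $S$ with $i$th factor $S_i$ \textbf{honors} $(S_i,Y,Z)$ if
\[
  c_i(t)\in Y\quad\text{and}\quad u_i(t_i,c_i(t))\geq u_i(t_i,Z)\qquad\text{for all }t\in S.
\]

Say that a type is \textbf{pinned} at $(Y,Z)$ if it has a unique favorite in $Y\vee Z$ and that favorite lies in $Z$. A rule that honors the triple must always give a pinned type its favorite. We will arrange for such types to identify themselves at once.

\begin{definition}\label{def:position}
  An \textbf{open position} of agent $i$ is a triple $(S_i,Y,Z)$, where $\emptyset\neq S_i\subseteq T_i$ and $Y\neq\emptyset$ and $Z$ are menus, such that:
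  \begin{enumerate}[label=(O\arabic*),leftmargin=*]
  \item every $s\in T_i$ with $u_i(s,Y)>u_i(s,Z)$ belongs to $S_i$;
  \item no $s\in S_i$ is pinned at $(Y,Z)$.
  \end{enumerate}
  A \textbf{settled position} is a triple $(\{s\},\cl{x},\cl{x})$ with $s\in T_i$ and $x\in X_i$.
\end{definition}

A question offers the agent two menus. By choosing one he forgoes the other.

\begin{definition}\label{def:question}
  Let $(S_i,Y,Z)$ be an open position with $|S_i|\geq2$. Take non-empty menus $Y^1,Y^2\subseteq Y$ and disjoint, possibly empty, proper subsets $S_i^1,S_i^2$ of $S_i$. Write
  \[
    Z^1=Z\vee Y^2,\qquad Z^2=Z\vee Y^1,\qquad W=Z\vee Y^1\vee Y^2.
  \]
  The tuple $(Y^1,Y^2,S_i^1,S_i^2)$ is a \textbf{question} if:
  \begin{enumerate}[label=(Q\arabic*),leftmargin=*]
  \item for $k=1,2$, either $S_i^k$ is empty or $(S_i^k,Y^k,Z^k)$ is an open position;
  \item every $s\in S_i\setminus(S_i^1\cup S_i^2)$ has a unique favorite $x^s$ in $W$, and $x^s\in Y\cap Z^1\cap Z^2$.
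  \end{enumerate}
  Its \textbf{answers} are the open positions in (Q1) and the settled positions $(\{s\},\cl{x^s},\cl{x^s})$ for the types in (Q2).
\end{definition}

Note that $W=Y^1\vee Z^1=Y^2\vee Z^2=Z^1\vee Z^2$, and that the type sets of the answers partition $S_i$ into at least two cells.

A \textbf{state} $\sigma$ consists of one position, open or settled, for each agent. Its rectangle $S^\sigma$ is the product of their type sets. A rule on $S^\sigma$ honors $\sigma$ if it honors each position. In the \textbf{initial state} $\sigma_0$, each agent $i$ has the open position $(T_i,X_i,\emptyset)$. Every rule on $T$ honors $\sigma_0$.

The \textbf{moves} at a state $\sigma$ are as follows.
\begin{itemize}
\item If $S^\sigma=\{t\}$, a move is an outcome $x\in X$ such that the rule $t\mapsto x$ honors $\sigma$. It has no successors.
\item Otherwise, a move is an agent $i$ with $|S_i^\sigma|\geq 2$ and a question at his position. Its \textbf{successors} are the states obtained by replacing his position with one of the answers.
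\end{itemize}
A \textbf{plan} from $\sigma$ consists of a move at $\sigma$ and a plan from each successor of that move. This recursion ends because rectangles shrink. A plan defines a mechanism on $S^\sigma$, through its rectangles, and a rule on $S^\sigma$, through the outcomes at its leaves.

\begin{lemma}\label{lem:count}
  There are at most $\kappa^3$ states and at most $\kappa^3$ moves at each state, and all can be listed in time polynomial in $\kappa$. With strict preferences, an open position is determined by $(Y,Z)$, and a question at that position is determined by $(Y^1,Y^2)$.
\end{lemma}

\begin{proof}
  Fix menus $Y\neq\emptyset$ and $Z$, and consider a type $s$ with a unique favorite $x$ in $Y\vee Z$. If $x\in Z$, then (O2) excludes $s$ from $S_i$. If $x\notin Z$, then $u_i(s,Y)>u_i(s,Z)$, and (O1) includes it. So an open position is determined by $Y$, $Z$, and which of the types with several favorites it includes. By Lemma~\ref{lem:menus}, there are at most $K_i(K_i+1)K_i$ open positions. There are at most $|T_i|K_i$ settled positions. The total is at most $(2+|T_i|)K_i^3\leq(K_i|T_i|)^3$, which bounds the number of states by $\kappa^3$.

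  Now fix an open position and menus $Y^1,Y^2$, and consider $s\in S_i$ with a unique favorite $x$ in $W$. Placing $s$ in $S_i^1$ requires $x\notin Z^1$, placing it in $S_i^2$ requires $x\notin Z^2$, and placing it in neither requires $x\in Z^1\cap Z^2$. Since $W=Z^1\vee Z^2$, we have $x\in Z^1\cup Z^2$, so these cases are exclusive. A type with several favorites in $W$ must be placed in $S_i^1$ or $S_i^2$. By Lemma~\ref{lem:menus}, there are at most $K_i^3$ questions. Hence a state has at most $\max\{\sum_iK_i^3,|X|\}\leq\kappa^3$ moves.

  The candidates just counted can be listed and tested against the definitions in polynomial time. With strict preferences, no type has several favorites.
\end{proof}

The next theorem shows that nothing is lost by confining attention to these states.

\begin{theorem}\label{thm:char}
  A choice rule is OSP-implementable if and only if it is the rule of some plan from $\sigma_0$. The mechanism of any plan is OSP for the rule of that plan.
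\end{theorem}

\begin{proof}
  We prove two claims about every state $\sigma$, by induction on $|S^\sigma|$.
  \begin{enumerate}
  \item The rule of any plan from $\sigma$ honors $\sigma$, and the plan's mechanism is OSP for it.
  \item Any OSP-implementable rule on $S^\sigma$ that honors $\sigma$ is the rule of some plan from $\sigma$.
  \end{enumerate}
  Both hold by definition when $|S^\sigma|=1$. Suppose $|S^\sigma|>1$, and write $S=S^\sigma$.

  For Claim 1, take a plan with rule $c$ that begins with the question $(Y^1,Y^2,S_i^1,S_i^2)$ at agent $i$'s position $(S_i,Y,Z)$. By the inductive hypothesis, the restriction of $c$ to each successor honors that successor. So $c$ honors the positions of the other agents. For agent $i$ and $t\in S$ there are two cases.
  \begin{itemize}
  \item If $t_i\in S_i^k$, then $c_i(t)\in Y^k$ and $u_i(t_i,c_i(t))\geq u_i(t_i,Z^k)$.
  \item If $t_i=s$ is as in (Q2), then $c_i(t)\in\cl{x^s}\subseteq W$ and $u_i(s,c_i(t))\geq u_i(s,x^s)$. Since $x^s$ is the unique favorite in $W$, we have $c_i(t)=x^s$.
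  \end{itemize}
  In both cases $c_i(t)$ lies in $Y$ and gives utility at least $u_i(t_i,Z)$. Thus $c$ honors $\sigma$.

  By the inductive hypothesis, it remains to check \eqref{eq:osp} for profiles $t,t'$ that split at the root. If $t_i\in S_i^k$, then $c_i(t')$ either lies in $Y^{3-k}$ or equals some $x^s$. Either way $c_i(t')\in Z^k$, which gives \eqref{eq:osp}. If $t_i$ is as in (Q2), then it receives its favorite in $W$, and $c_i(t')\in W$. This proves Claim 1.

  For Claim 2, let $c$ be OSP-implementable and honor $\sigma$. Take a binary OSP mechanism for $c$. At its root some agent $i$ divides $S_i$ into non-empty cells $R^1$ and $R^2$. His position $(S_i,Y,Z)$ is open, since $|S_i|\geq2$. For $k=1,2$ define
  \[
    Y^k=\cl{\{c_i(t)\mid t\in S,\ t_i\in R^k\}},
  \]
  and define $Z^1,Z^2,W$ as in Definition~\ref{def:question}. Since $c$ honors $\sigma$, we have $Y^k\subseteq Y$. Combining the guarantee $u_i(t_i,Z)$ with \eqref{eq:osp} at the root gives
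  \begin{equation}\label{eq:promise}
    c_i(t)\in Y^k\quad\text{and}\quad u_i(t_i,c_i(t))\geq u_i(t_i,Z^k)\qquad\text{for all $t\in S$ with $t_i\in R^k$.}
  \end{equation}
  Let $S_i^k$ consist of the types in $R^k$ that are not pinned at $(Y^k,Z^k)$. We show that $(Y^1,Y^2,S_i^1,S_i^2)$ is a question.

  For (Q1), condition (O2) holds by construction. To verify (O1), take any $s\in T_i$ with $u_i(s,Y^k)>u_i(s,Z^k)$. Then $u_i(s,Y)>u_i(s,Z)$, so $s\in S_i$ by (O1) for the current position. If $s$ were in $R^{3-k}$, then \eqref{eq:promise} would give
  \[
    u_i(s,Z^k)\geq u_i(s,Y^{3-k})\geq u_i(s,Z^{3-k})\geq u_i(s,Y^k),
  \]
  a contradiction. So $s\in R^k$. It is not pinned, because none of its favorites in $W$ lies in $Z^k$. Hence $s\in S_i^k$.

  For (Q2), take $s\in R^k\setminus S_i^k$. It has a unique favorite $x^s$ in $W$, and $x^s\in Z^k$. By \eqref{eq:promise}, $c_i(t)=x^s$ whenever $t_i=s$. Therefore $x^s\in Y^k\subseteq Y\cap Z^{3-k}$, as required.

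  The restriction of $c$ to each successor is OSP-implementable. It honors the open answers by \eqref{eq:promise}, and the settled answers by the preceding paragraph. The other agents' positions are unchanged. By the inductive hypothesis each restriction is the rule of a plan, which proves Claim 2.

  The theorem follows because every rule on $T$ honors $\sigma_0$.
\end{proof}

\section{An algorithm for finding an optimal OSP mechanism}\label{sec:algorithm}

We now apply the characterization to the designer's problem.

\begin{theorem}\label{thm:main}
  In every finite environment, the OSP design problem can be solved in time polynomial in $\kappa$.
\end{theorem}

For a sense of scale, suppose that $n$ agents may rank $m$ objects in any order. There are $(m!)^n$ profiles and roughly $2^{n\cdot m!}$ rectangles. The rectangles are the vertices of the graph that \citet{GL21} explore greedily when the rule is given. When the rule is not given, a dynamic program over all rectangles would be far too large, even before recording past promises. By Lemma~\ref{lem:count}, at most $4^m$ non-singleton sets of types per agent are ever needed.

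\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Val(\sigma)$ be the maximum value of the rule of a plan from $\sigma$, where an empty maximum is $-\infty$. The rectangles of a question's successors partition $S^\sigma$, and plans from those successors can be chosen independently. Hence
  \begin{equation}\label{eq:bellman}
    \Val(\sigma)=
    \begin{cases}
      \displaystyle\max_{\text{moves }x\text{ at }\sigma}w(t,x) & \text{if }S^\sigma=\{t\},\\[3ex]
      \displaystyle\max_{\text{moves }\mu\text{ at }\sigma}\ \sum_{\text{successors }\sigma'\text{ of }\mu}\Val(\sigma') & \text{otherwise.}
    \end{cases}
  \end{equation}
  The algorithm lists the states and moves, and evaluates \eqref{eq:bellman} in increasing order of $|S^\sigma|$. This takes polynomial time by Lemma~\ref{lem:count}, since every finite value is a sum of at most $|T|$ table entries. If $\Val(\sigma_0)>-\infty$, following maximizing moves from $\sigma_0$ gives a plan with that value, whose tree has fewer than $2|T|$ vertices. By Theorem~\ref{thm:char}, this mechanism is OSP, and no OSP-implementable rule has value above $\Val(\sigma_0)$.
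\end{proof}

On the usual domains, $\kappa$ is polynomial in the number of profiles.

\begin{corollary}\label{cor:domains}
  In each of the following cases $\kappa\leq|T|^{O(1)}$, so the OSP design problem can be solved in polynomial time, for any number of agents, any feasible set, and any objective.
  \begin{enumerate}
  \item Preferences are strict and $|T_i|\geq 2^{|X_i|-1}$ for all $i$. This holds if $T_i$ contains all rankings of $X_i$, or all single-peaked rankings.
  \item Preferences are strict and every $|X_i|$ is at most a fixed constant.
  \item Utility is quasilinear over $m\geq2$ alternatives and integer payments in $[-B,B]$, where $B\geq1$. One alternative is worth zero, the types include all valuations of the others in $\{0,\dots,B\}$, and each type breaks ties by a fixed order, so that preferences are strict. Neither $m$ nor $B$ need be fixed.
  \end{enumerate}
  If every $T_i$ is the set of all rankings of $m$ personal outcomes, the algorithm uses $|T|^{1+o(1)}$ operations as $m\to\infty$.
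\end{corollary}

\begin{proof}
  With strict preferences a screening rule is determined by its range, so $K_i\leq2^{|X_i|}$. As $|T_i|\geq2$, this proves the first two cases. In the third, the range contains at most one payment for each alternative, so $K_i\leq(2B+2)^m\leq(B+1)^{4(m-1)}\leq|T_i|^4$.

  For the last claim, Lemma~\ref{lem:count} gives each agent at most $4^m$ open positions, with at most $4^m$ questions at each. These can be tabulated in $16^m\,m!\,m^{O(1)}$ steps. Each agent has at most $L=4^m+m\cdot m!$ positions in all, and $L^n=|T|^{1+o(1)}$. The first line of \eqref{eq:bellman} involves at most $L^nm^n$ terms over all states. A question has at most $m!$ answers, so the second line involves at most $n\cdot4^mL^{n-1}\cdot4^m\cdot m!\leq n16^mL^n$ terms. Each term takes $O(n)$ operations, and $n$, $m^n$, and $16^m$ are all $|T|^{o(1)}$.
\end{proof}

With symmetric agents, as with an anonymous objective and identically distributed independent types, the exponential dependence on $n$ disappears.

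\begin{corollary}\label{cor:symmetric}
  Fix a type set, a set of personal outcomes, and a utility function common to all agents. Suppose that $X$ is invariant under permutations of the agents, and that $w$ is given as a function of the number of agents with each pair of type and personal outcome, equal to $-\infty$ at infeasible outcomes. Then the optimal value, and the optimal move at any state of finite value, can be computed in time polynomial in $n$.
\end{corollary}

\begin{proof}
  By symmetry, $\Val(\sigma)$ depends only on how many agents are in each position. There is a fixed number of positions, so there are polynomially many such counts. Likewise, the first maximum in \eqref{eq:bellman} can be taken over counts of pairs of position and personal outcome.
\end{proof}

Randomization cannot raise the value of a single objective. It matters when the designer faces constraints on probabilities or expectations, and for those problems we need the whole set of implementable random rules.

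\begin{theorem}\label{thm:lp}
  The set of OSP-implementable random choice rules is a linear projection of a polytope defined by at most $\kappa^6$ non-negative variables and $\kappa^3$ equations. The system and the projection can be constructed in time polynomial in $\kappa$.
\end{theorem}

\begin{proof}
  We follow the method of \citet{MRC90}. Introduce a variable $y(\sigma,\mu)\geq0$ for each state $\sigma$ and each move $\mu$ at $\sigma$. For each state $\sigma$ impose
  \begin{equation}\label{eq:flow}
    \sum_{\mu}y(\sigma,\mu)=\mathbf{1}[\sigma=\sigma_0]+\sum_{(\sigma',\mu')\text{ with successor }\sigma}y(\sigma',\mu').
  \end{equation}
  Define $\pi(t,x)$ to be the sum of $y(\sigma,x)$ over the states with $S^\sigma=\{t\}$ at which $x$ is a move. The size bounds follow from Lemma~\ref{lem:count}.

  A plan visits each state at most once, since distinct vertices of a mechanism have distinct labels. The indicator of the moves in a plan from $\sigma_0$ therefore satisfies \eqref{eq:flow}, and it projects to the plan's rule. By Theorem~\ref{thm:char} and convexity, every OSP-implementable random rule is the projection of a solution.

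  Conversely, take a solution $y$, and let $f(\sigma)$ be the left side of \eqref{eq:flow}. Independently at each state with $f(\sigma)>0$, draw move $\mu$ with probability $y(\sigma,\mu)/f(\sigma)$. We have $f(\sigma_0)=1$, and $f$ is positive at every successor of a drawn move. So following the draws from $\sigma_0$ gives a random plan. Whether it reaches $\sigma$ depends only on draws at states with larger rectangles. By \eqref{eq:flow} and induction on decreasing $|S^\sigma|$, it reaches $\sigma$ with probability $f(\sigma)$, and reaches $\sigma$ and uses $\mu$ there with probability $y(\sigma,\mu)$. Exactly one state with rectangle $\{t\}$ is reached, so its rule $c$ satisfies $\Pr[c(t)=x]=\pi(t,x)$. Each realization of $c$ is OSP-implementable by Theorem~\ref{thm:char}.
\end{proof}

On the domains of Corollary~\ref{cor:domains}, linear programming therefore decides in polynomial time whether a given random rule is OSP-implementable. It also optimizes any linear objective subject to linear side constraints, such as equal treatment of equals or ex ante envy-freeness. For a non-negative welfare function $w$, it finds the best worst-case approximation ratio of any randomized OSP mechanism, by maximizing $\rho$ subject to $\sum_x\pi(t,x)w(t,x)\geq\rho\max_xw(t,x)$ for all $t$. In each case, the proof shows how to sample the mechanism.

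\section{Allowing arbitrary payments}\label{sec:payments}

So far the outcome set has been finite. In this section payments are arbitrary real numbers and valuations need not lie on a small grid.

Agent $i$ has a set $A_i$ of at most $m$ alternatives, and a non-empty set $F\subseteq\prod_iA_i$ is feasible. Type $s$ has value $\nu_i(s,a)\in\bQ$ for alternative $a$, and utility $\nu_i(s,a)-p_i$ when paying $p_i\in\bR$. An auction of $k$ items, with arbitrary values for bundles, has $m=2^k$. A rule $(a,p):T\to F\times\bR^n$ is \textbf{individually rational} (IR) if $p_i(t)\leq\nu_i(t_i,a_i(t))$ for all $i$ and $t$.

We assume that the objective $w(t,a,p)\in\bR\cup\{-\infty\}$ is non-decreasing in each payment and can be evaluated exactly in polynomial time at rational arguments. This covers expected revenue and welfare under any prior, and constraints such as no subsidies or no budget deficit. Valuations are \textbf{generic} if, for each $i$ and each pair $a\neq b$ in $A_i$, distinct types have distinct differences $\nu_i(s,a)-\nu_i(s,b)$. For a single item, this says only that distinct types have distinct values.

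\begin{theorem}\label{thm:auctions}
  Fix $m$. With generic valuations, there is an optimal rule among those that are IR and OSP-implementable. Such a rule and a mechanism for it can be computed in time polynomial in $|T|$.
\end{theorem}

The obstacle is that optimal payments are determined by chains of binding incentive constraints. For a fixed tree these are difference constraints, as in \citet{FMPV23}, but a chain may wander through the whole tree, and long chains could produce exponentially many candidate payments. The next lemma shows that chains of bounded length suffice, however large the tree. It does not require genericity.

Let $D_i$ be the set of all numbers $\nu_i(s,a)$ and $\nu_i(s,a)-\nu_i(s,b)$, for $s\in T_i$ and $a,b\in A_i$. Let $P_i$ be the set of sums of at most $(2m+2)^m$ elements of $D_i$, with repetition allowed.

\begin{lemma}\label{lem:prices}
  If $(a,p)$ is IR and OSP-implementable, then so is some $(a,p^*)$ with $p^*_i(t)\geq p_i(t)$ and $p_i^*(t)\in P_i$ for all $i$ and $t$.
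\end{lemma}

\begin{proof}
  Fix a binary OSP mechanism for $(a,p)$. The constraints for agent $i$ involve only his own payments, so we treat one agent at a time and drop the subscript on $a_i$, $p_i$, and $\nu_i$. Draw an \textit{arc} $t\to t'$ at vertex $v$ whenever $t$ and $t'$ split at $v$ and $i$ moves there. The constraints are IR and, for each arc,
  \begin{equation}\label{eq:arc}
    p(t)\leq p(t')+\nu(t_i,a(t))-\nu(t_i,a(t')).
  \end{equation}
  The solutions that are at least $p$ form a non-empty compact set. Let $p^*$ maximize the sum of payments over this set. Call an arc \textit{tight} if \eqref{eq:arc} binds at $p^*$, and call a profile \textit{grounded} if its IR constraint binds. From every profile, a path of tight arcs leads to a grounded profile. Otherwise we could slightly raise the payments at all profiles reachable from it by tight arcs.

  It suffices to find such a path with fewer than $(2m+2)^m$ arcs, since summing the binding constraints then gives $p^*(t)\in P_i$. Note that if an arc joins two profiles with the same alternative, then their payments are equal, and the arc and its reverse are tight.

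  For a vertex $v$, let $\Lambda(v)$ be the set of alternatives passed up on the way to $v$. That is, $b\in\Lambda(v)$ if $i$ moves at some proper ancestor of $v$, and a profile with alternative $b$ lies under the child of that ancestor that does not lead to $v$. The set $\Lambda(v)$ grows weakly down the tree. Call $|\Lambda(v)|$ the \textit{level} of $v$ and of the arcs at $v$. An arc $t\to t'$ at $v$ is \textit{fresh} if $a(t')\notin\Lambda(v)$. Fresh arcs have level less than $m$.

  \textit{Step 1: Every tight arc can be replaced by at most two tight fresh arcs.} Suppose that the tight arc $t\to t'$ at $v$ is not fresh, and let $b=a(t')$. Let $v_0$ be the first ancestor of $v$ at which $b$ is passed up, and let $t''$ be a profile with alternative $b$ under its other child. Then $b\notin\Lambda(v_0)$, so $t\to t''$ and $t''\to t'$ are fresh arcs at $v_0$. Since $a(t'')=a(t')$, we have $p^*(t'')=p^*(t')$, and both arcs are tight.

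  We may therefore take a shortest path of tight fresh arcs from the given profile to a grounded profile.

  \textit{Step 2: The path has at most $2m$ arcs at any one vertex.} Otherwise, it has an arc $t\to t'$ and a later arc $r\to r'$ at the same vertex, with $t$ and $r$ under the same child and $a(t')=a(r')$. Then $t\to r'$ and $r\to t'$ are also arcs at that vertex. Comparing \eqref{eq:arc} for $t\to r'$ with the tight arc $t\to t'$ gives $p^*(t')\leq p^*(r')$. The reverse inequality follows symmetrically. So $t\to r'$ is tight and fresh, and it shortens the path, a contradiction.

  \textit{Step 3: A subpath whose arcs all have level at least $k$ has at most $2m+1$ arcs of level $k$.} List its arcs of level $k$ in order as $e_1,e_2,\dots$. Let $e_j$ be at vertex $v_j$ and have head $h_j$. Arcs of level above $k$ lead from $h_j$ to the tail of $e_{j+1}$, unless the two coincide. Such arcs are not at $v_{j+1}$ or its ancestors, so they cannot enter or leave the set of profiles under a child of $v_{j+1}$. Hence $h_j$ lies under the same child of $v_{j+1}$ as the tail of $e_{j+1}$, and $h_{j+1}$ lies under the other child.

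  In particular, $v_j$ and $v_{j+1}$ both lie on the route from the root to $h_j$. They have the same level, so $\Lambda(v_j)=\Lambda(v_{j+1})$. By freshness, neither $a(h_j)$ nor $a(h_{j+1})$ belongs to this set. Thus each child of $v_{j+1}$ passes up a new alternative, and $v_{j+1}$ has no proper descendant of level $k$. This applies to each of $v_2,v_3,\dots$, and any two consecutive ones lie on a common route from the root. So they are all the same vertex, and Step 2 gives the claim.

  Finally, let $\ell_k$ be the greatest number of arcs in a subpath whose arcs all have level at least $k$. Then $\ell_m=0$. Deleting the arcs of level $k$ from such a subpath leaves at most $2m+2$ pieces, so $\ell_k+1\leq(2m+2)(\ell_{k+1}+1)$. Hence $\ell_0<(2m+2)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auctions}]
  By Lemma~\ref{lem:prices} and the monotonicity of $w$, we may take $X_i=A_i\times P_i$ and encode IR in the objective. For fixed $m$, the set $P_i$ has size polynomial in $|T_i|$ and can be listed in polynomial time.

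  The range of a screening rule contains at most one payment for each alternative, so there are at most $(|P_i|+1)^m$ ranges. By genericity, at most one type is indifferent between any two given elements of a range. So at most $m^2$ types have several favorites in it, and each has at most $m$ favorites. Therefore $K_i\leq(|P_i|+1)^m\,m^{m^2}$. Since $|T_i|\geq2$, it follows that $\kappa\leq|T|^{C}$ for a constant $C$ depending only on $m$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Hardness results}\label{sec:hard}

We first show that the counterparts of our results for deterministic SP rules fail. For auctions this is known. \citet{PP11} proved that it is \textsf{NP}-hard to find the revenue-optimal deterministic, SP, and IR auction of one item to three bidders with a finitely supported joint distribution. Theorem~\ref{thm:auctions} covers that setting with $m=2$.

For matching, consider \textbf{house allocation}, in which the agents receive distinct objects out of $m$, and each $T_i$ consists of all rankings of the objects. The \textbf{extension complexity} of a polytope is the least number of inequalities in a linear system whose solution set projects onto it.

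\begin{theorem}\label{thm:sp}
  For house allocation with three agents, the SP design problem is \textsf{NP}-hard. The convex hull of the SP rules has extension complexity $2^{\Omega(|T|^{1/16})}$.
\end{theorem}

By Corollary~\ref{cor:domains} and Theorem~\ref{thm:lp}, the OSP design problem in the same environment takes almost linear time, and its polytope has polynomial extension complexity. The proof uses the connection between deterministic SP rules and independent sets, which appears in \citet{PP11} and, without money, in \citet{NP24}.

\begin{proof}
  Fix distinct objects $a,b_1,b_2,b_3$, and let $k=(m-2)!$. Identify with $[k]=\{1,\dots,k\}$ the rankings of agent $i$ that put $a$ first and $b_i$ second. Call an SP rule \textit{confined} if $c_i(t)\in\{a,b_i\}$ for all $i$ and all $t\in[k]^3$. An \textit{$i$-line} is a subset of $[k]^3$ obtained by fixing the coordinates other than $i$. Under a confined rule, strategy-proofness implies that $i$ receives $a$ at all or none of the profiles of an $i$-line. In the first case the line is \textit{used}. Used lines are pairwise disjoint.

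  Conversely, any family of pairwise disjoint lines is the set of used lines of a confined rule. Map each $T_i$ into $[k]$, fixing $[k]$. Offer agent $i$ the set $\{a,b_i\}$ if the $i$-line through the image of the profile is in the family, offer $\{b_i\}$ otherwise, and give him his favorite. His offer does not depend on his report, and at most one agent is offered $a$.

  Take a graph $G$ with at most $k$ vertices and at most $k$ edges. Number the vertices, and separately the edges, by elements of $[k]$. For each vertex $q$ and each edge $e=\{q,r\}$ with $q<r$, define the lines
  \[
    \lambda_q=(*,q,q),\qquad \lambda_e'=(e,*,q),\qquad \lambda_e''=(e,r,*),
  \]
  where $*$ is the free coordinate. The only intersections among these lines are between consecutive members of the sequences $\lambda_q,\lambda'_e,\lambda''_e,\lambda_r$. Call a confined rule \textit{full} if it uses one of $\lambda'_e,\lambda''_e$ for every edge $e$. As the rule ranges over full rules, the set $\{q\mid\lambda_q\text{ is used}\}$ ranges over exactly the independent sets of $G$.

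  Whether a confined rule uses a line can be read from its outcome at one profile. So an objective can require confinement, pay $k+1$ for each used $\lambda'_e$ or $\lambda''_e$, and pay $1$ for each used $\lambda_q$. An optimal SP rule is then full and yields a maximum independent set. If $m\geq4$ is the least integer for which $k$ is large enough, the table has size polynomial in that of $G$. This proves \textsf{NP}-hardness.

  The full rules span a face of the convex hull of the SP rules, since they are obtained by setting some probabilities to zero and then making valid inequalities bind. This face projects onto the convex hull of the independent sets of $G$. Passing to a face or a projection does not increase extension complexity. \citet{FMPTW15} proved that for every $N$ there is a graph on $N$ vertices whose independent set polytope has extension complexity $2^{\Omega(\sqrt N)}$. Take $N=\lfloor\sqrt k\rfloor$, and note that $|T|=(m!)^3\leq k^4$ for large $m$.
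\end{proof}

Next we ask whether the dependence on $K_i$ in Theorem~\ref{thm:main} can be dropped. An agent can have many screening rules because he has many menus, or because his ties can be broken in many ways. Either one suffices for hardness. The first clause below is a variant of a single-agent result of \citet{CS04}.

\begin{theorem}\label{thm:limits}
  The OSP design problem is \textsf{NP}-hard in each of the following cases:
  \begin{enumerate}
  \item one agent, with an arbitrary list of strict rankings;
  \item three agents, each with two personal outcomes, when indifference is allowed.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Take a graph with vertex set $V$ and edge set $E$, with $|E|\geq2$.

  For Clause 1, the outcomes are the vertices. For each vertex there is a type that ranks it first, and the designer loses $1$ if that type receives it. For each edge there is a type that ranks its endpoints first and second, and it is required to receive one of them. With one agent, the OSP-implementable rules are the screening rules. Those of finite value are the ones whose range is a vertex cover, every vertex cover is such a range, and the value is minus the size of the cover.

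  For Clause 2, orient the edges and let $X=\{0,1\}^3$. Let $T_1=V\cup\{\star\}$, $T_2=E$, and $T_3=\{0,1\}$. The types in $V$ are indifferent, and all other types of all agents prefer $1$ to $0$. At a profile $(q,e,1)$ with $q\in V$, call $x$ \textit{good} if $x_1=1$ and $x_2=0$, with $x_3=0$ when $q$ is the tail of $e$ and $x_3=1$ when $q$ is the head of $e$. At such a profile the designer gets $1/|E|$ if $x$ is good, $0$ if $x_2=1$, and $-\infty$ otherwise. At $(\star,e,0)$ she gets $-\infty$ if $x_1=1$. All other entries are zero. We show that the optimal value is the size of a maximum independent set.

  Given an independent set $I$, ask agent 1 whether his type is in $I\cup\{\star\}$. If it is not, choose $(0,1,0)$. If it is, ask agent 2 for his type $e$, then ask agent 3 for his type $y$, and choose $(y,0,z_e)$, where $z_e=1$ exactly when the head of $e$ is in $I$. Type $\star$ gets $0$ by lying. The personal outcomes of agents 2 and 3 are fixed before they move. So the mechanism is OSP, and its value is $|I|$.

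  Conversely, take an OSP-implementable rule $c$ of finite value. It is SP, so $c_2$ does not depend on $t_2$ and $c_3$ does not depend on $t_3$. Let $I=\{q\in V\mid c_2(q,\cdot,1)=0\}$. Then $c(q,e,1)$ is good for all $q\in I$ and $e\in E$, and the value is $|I|$. Suppose that an edge $e$ has tail $q\in I$ and head $r\in I$. Consider the root of an OSP mechanism for the restriction of $c$ to $\{\star,q,r\}\times\{e\}\times\{0,1\}$. Agent 3 cannot move there, since $c_3(q,e,1)=0$ and $c_3(r,e,0)=1$. If agent 1 moves there, he separates $\star$ from $q$ or from $r$. That too violates \eqref{eq:osp}, since $c_1(\star,e,0)=0$ and $c_1(q,e,1)=c_1(r,e,1)=1$. Hence $I$ is independent.
\end{proof}

\section{Specifying objectives with circuits}\label{sec:circuits}

With many agents, a designer will describe her requirements by a program. We model this by listing $T_i$, $X_i$, and $u_i$ explicitly, and giving a Boolean circuit that decides whether $x\in\prod_iX_i$ is feasible and acceptable at profile $t$. A rule is \textbf{acceptable} if the circuit accepts $(t,c(t))$ for every $t$.

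\begin{theorem}\label{thm:circuits}
  Deciding whether there is an acceptable OSP-implementable rule is \textsf{PSPACE}-complete. Deciding whether there is an acceptable SP rule is \textsf{NEXPTIME}-complete. Both hardness results hold with strict preferences, two types per agent, and at most eight personal outcomes per agent.
\end{theorem}

A rule now takes exponential space to write down, so guessing and checking places both problems only in \textsf{NEXPTIME}. The OSP problem is in \textsf{PSPACE} because the branches of a plan can be designed separately. The gap resembles the one between games of perfect information and team games with private information \citep{PR79}.

\begin{proof}
  A state or a move has a description of polynomial size, and whether a move is valid can be checked in polynomial time. A plan has depth at most $\sum_i|T_i|$. So depth-first search decides in polynomial space whether some plan from $\sigma_0$ has acceptable outcomes at all its leaves. By Theorem~\ref{thm:char}, the OSP problem is in \textsf{PSPACE}.

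  For hardness, we reduce from the truth of a quantified Boolean formula
  \[
    \exists x_1\,\forall y_1\cdots\exists x_n\,\forall y_n\ \varphi(x,y).
  \]
  Agent $j$ has type $y_j\in\{0,1\}$ and personal outcome $(x_j,z_j)\in\{0,1\}^2$. His two types have the same strict ranking. The circuit accepts if $\varphi(x,y)$ holds and $z_j=y_{j-1}$ for all $j\geq2$. Applying \eqref{eq:osp} in both directions shows that a mechanism is OSP exactly when $c_j$ is constant under each vertex at which $j$ moves. Each agent moves once on every route from the root to a leaf. If the rule is acceptable, $j$ cannot move before $j-1$, because $z_j$ would not be constant. So the agents move in order, $x_j$ depends only on $y_1,\dots,y_{j-1}$, and the formula is true. Conversely, if the formula is true, asking the agents in order and choosing each $x_j$ by a winning strategy is acceptable and OSP.

  The SP problem is in \textsf{NEXPTIME}, by guessing the rule. For hardness, we use the following problem, which is \textsf{NEXPTIME}-complete \citep{BFL91}. Given a Boolean formula $\psi$, decide whether some $f:\{0,1\}^k\to\{0,1\}$ satisfies
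  \[
    \psi\big(z,b_1,b_2,b_3,f(b_1),f(b_2),f(b_3)\big)\qquad\text{for all $z\in\{0,1\}^l$ and $b_1,b_2,b_3\in\{0,1\}^k$.}
  \]
  Create one agent for each bit of $(z,b_1,b_2,b_3)$, whose type is that bit. Feasible outcomes correspond to vectors $\alpha\in\{0,1\}^3$. The personal outcome of an agent in $b_r$ is $\alpha$ with coordinate $r$ deleted, and that of an agent in $z$ is $\alpha$ itself. Again each agent's two types have the same strict ranking. The circuit accepts a feasible outcome if $\psi(z,b_1,b_2,b_3,\alpha)$ holds and $\alpha_r=\alpha_{r'}$ whenever $b_r=b_{r'}$. A rule is SP exactly when no agent's report affects his personal outcome, that is, when each $\alpha_r$ is a function of $b_r$ alone. Such a rule is acceptable exactly when these three functions coincide and form a solution $f$.
\end{proof}

\section{Concluding remarks}

We have shown that a designer can optimize over all OSP mechanisms by tracking two menus for each agent. In matching, voting, and auctions with few items, this takes time polynomial in the size of her table. In an SP mechanism, the menu facing an agent may be an arbitrary function of the other reports, and these functions must fit together. In an OSP mechanism, the options that he has passed up are fixed by the history, and the problem decomposes.

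Three limitations suggest further work.
\begin{itemize}
\item The table is exponential in the number of agents. Theorem~\ref{thm:circuits} shows that this cannot be avoided in general unless $\textsf{P}=\textsf{PSPACE}$, and Corollary~\ref{cor:symmetric} avoids it under symmetry. We do not know whether there is an approximation scheme for many independent, asymmetric bidders.
\item Theorem~\ref{thm:auctions} assumes generic valuations, and its exponent grows rapidly with $m$. Theorem~\ref{thm:limits} shows that indifference matters for general objectives, but leaves open whether it matters for revenue.
\item We have not treated mechanisms that offer a continuum of lotteries, evaluated by expected utility, or the stronger simplicity standards of \citet{PT23}.
\end{itemize}

Theorem~\ref{thm:lp} may also be useful in theoretical work. By linear programming duality, every valid linear bound on the performance of randomized OSP mechanisms in a finite environment has a certificate that assigns one number to each state. Such certificates offer a systematic route to impossibility theorems, which are usually proved by arguments tailored to each setting.

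\end{document}
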